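\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\numberwithin{table}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\bC{\mathbb C}\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bP{\mathbb P}
\def\bi{\mathbf i}
\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fk{\mathfrak k}\def\fl{\mathfrak l}
\def\fn{\mathfrak n}\def\fp{\mathfrak p}\def\fs{\mathfrak s}\def\ft{\mathfrak t}
\def\fu{\mathfrak u}\def\fc{\mathfrak c}
\def\fsl{\mathfrak{sl}}\def\fso{\mathfrak{so}}\def\fsp{\mathfrak{sp}}\def\fsu{\mathfrak{su}}
\def\cO{\mathcal O}
\def\a{\alpha}\def\op{\oplus}\def\ot{\otimes}
\def\half{\tfrac12}
\def\prim{\mathrm{prim}}
\def\Ad{\operatorname{Ad}}\def\tr{\operatorname{tr}}
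\def\Sym{\operatorname{Sym}}\def\Hom{\operatorname{Hom}}
\def\Im{\operatorname{Im}}\def\Gr{\operatorname{Gr}}

\begin{document}
\title[Maximal degenerations]{Maximal degenerations of polarized Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Once the Hodge numbers and the Hodge tensors of a family of polarized Hodge structures are fixed, one may ask: \emph{how singular can the limit of the family be?}

Let $D=G_\bR/R$ be a Mumford--Tate domain with compact dual $\check D=G_\bC/P$. By a \emph{degeneration} we mean a nilpotent orbit $(F,N)$ on $D$. Thus $F\in\check D$, the element $N\in\fg_\bR$ is nilpotent, $NF^p\subset F^{p-1}$, and $e^{zN}F\in D$ for $\Im z\gg0$. We allow $N=0$. A degeneration gives limiting mixed Hodge structures on the underlying vector space $V$ and on the Lie algebra $\fg$, with Deligne splittings $\op I^{p,q}$ and $\op I^{p,q}_\fg$. It also has a \emph{reduced limit}
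\[
  F_\infty \ = \ \lim_{y\to\infty}e^{\bi yN}F \ \in \ \overline D \ \subset \ \check D\,.
\]
A $G_\bR$--orbit in $\check D$ is \emph{polarizable} if it contains a reduced limit. Green, Griffiths and Robles \cite{GGR} measure the singularity of a degeneration by the orbit of $F_\infty$. They call the degeneration \emph{minimal} if this orbit has codimension one, and \emph{maximal} if the closure of this orbit contains no other polarizable orbit.

The minimal degenerations are well understood \cite{GGR,KP,KR,R}. The description of the maximal ones in \cite[\S1.2]{GGR} assumes that the closed orbit $\cO_{\mathrm{cl}}\subset\check D$ is polarizable, and gives necessary conditions on the $I^{p,q}$ in that case. Robles \cite{R} later parameterized all the polarizable orbits, and Kerr, Pearlstein and Robles \cite{KPR} showed that the parameterization is bijective. The paper \cite{KPR} also gives sufficient conditions for one polarizable orbit to lie in the closure of another. These single out the maximal orbit when $D$ is Hermitian or $R$ is a torus. They do not give the closure order in general, and the ``polarized relation'' of \cite{KPR} has no greatest element already for the period domain with Hodge numbers $(1,2,2,1)$.

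In this paper we remove the assumption on $\cO_{\mathrm{cl}}$ and determine the maximal degenerations on every Mumford--Tate domain. We then list all the domains for which the assumption holds.

\subsection{Maximal degenerations}

\begin{theorem}\label{T:max}
For every Mumford--Tate domain $D$ there is a polarizable orbit $\cO_{\max}$ that lies in the closure of every polarizable orbit. In particular, it is the only maximal orbit. For a degeneration $(F,N)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $(F,N)$ is maximal, that is, $F_\infty\in\cO_{\max}$.
\item[(b)] $I^{-1,q}_{\fg,\prim}=0$ for all $q$.
\item[(c)] For every degeneration $(F',N')$ on $D$, the element $N'$ lies in the closure of $\Ad(G_\bC)N$.
\item[(d)] No degeneration on $D$ has a larger value of $\sum(p+q)^2\dim I^{p,q}_\fg$.
\end{enumerate}
\end{theorem}

\noindent The theorem is proved in Section \ref{S:max}. The maximal orbit comes from the open orbit of $R_\bC$ on the horizontal tangent space. Corollary \ref{C:roots} turns (d) into a finite rule that computes the $I^{p,q}_\fg$ from the root system.

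The case $q=1$ of (b) says that the domain parameterizing the Hodge structures on $\Gr^{W(N)}$ has zero horizontal tangent space. So $\Gr^{W(N)}$ is rigid for every maximal degeneration. This was shown in \cite{GGR} for degenerations to the closed orbit.

For period domains there is a closed formula.

\begin{theorem}\label{T:pd}
Let $D$ be the period domain of weight $n$ with arbitrary Hodge numbers $h^p=h^{p,n-p}$. A degeneration is maximal if and only if
\begin{equation}\label{E:pd}
  \dim I^{p,q}_\prim \ = \ \max\Big\{0\,,\ \min_{n-q\le s\le p}h^s-\max\{h^{n-q-1},h^{p+1}\}\Big\}
\end{equation}
for all $p+q\ge n$.
\end{theorem}

\noindent In words, cut the bar graph of the Hodge numbers into horizontal slices of height one. The connected pieces are the $N$--strings. Figure \ref{f:slice} gives an example in which $\cO_{\mathrm{cl}}$ is not polarizable. The theorem is proved in Section \ref{S:cl}, together with its analog for the other classical groups.

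\begin{figure}[!ht]
\caption{The slices of $(2,3,1,1,3,2)$, and the Deligne splitting of the maximal degeneration}\label{f:slice}
\setlength{\unitlength}{14pt}
\begin{picture}(7,6.5)
\put(0,0){\vector(1,0){6}}
\multiput(0,1)(1,0){6}{\circle*{0.3}}\put(0,1){\line(1,0){5}}
\multiput(0,2)(1,0){2}{\circle*{0.3}}\put(0,2){\line(1,0){1}}
\multiput(4,2)(1,0){2}{\circle*{0.3}}\put(4,2){\line(1,0){1}}
\put(1,3){\circle*{0.3}}\put(4,3){\circle*{0.3}}
\end{picture}
\hspace{30pt}
\begin{picture}(7,6.5)
\put(0,0){\vector(1,0){6}}\put(0,0){\vector(0,1){6}}
\multiput(0,0)(1,1){6}{\circle*{0.3}}\put(0,0){\line(1,1){5}}
\multiput(0,4)(1,1){2}{\circle*{0.3}}\put(0,4){\line(1,1){1}}
\multiput(4,0)(1,1){2}{\circle*{0.3}}\put(4,0){\line(1,1){1}}
\put(1,4){\circle*{0.3}}\put(4,1){\circle*{0.3}}
\end{picture}
\end{figure}

\subsection{The closed orbit}

The closed orbit is polarizable exactly when it equals $\cO_{\max}$. The conditions found in \cite[Theorem 5.1]{GGR} turn out to be sufficient as well as necessary.\footnote{The last sentence of that theorem, that only even weights occur, needs the proviso that $p-q$ is even. Strings with $p-q=\pm1$ appear already for the ball $\mathrm{SU}(2,1)/\mathrm U(2)$.}

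\begin{proposition}\label{P:closed}
The reduced limit $F_\infty$ lies in $\cO_{\mathrm{cl}}$ if and only if, whenever $I^{p,q}_{\fg,\prim}\ne0$ and $p\ge q+2$, the integer $p$ is even and $q\in\{p-2,-p\}$.
\end{proposition}

\noindent The proposition is proved in Section \ref{S:crit}. We use it to classify the domains. Everything is compatible with products, so it is enough to treat simple $\fg$. Such a domain is given by a dominant grading element $L=\sum\a_i(L)L_i$, where the $L_i$ are the fundamental coweights.

\begin{theorem}\label{T:closed}
Let $\fg$ be simple and $D$ noncompact. The closed orbit is polarizable if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $2L$ is the neutral element of an $\fsl_2$--triple.
\item[(b)] $\fg$ is classical, and the multiplicities of $L$ on the standard representation belong to one of the five families \emph{(2)--(6)} of Theorem \ref{T:clclosed}.
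\item[(c)] $L$ is one of the following eleven elements:
\[
\begin{array}{ll}
 E_{6(-14)}: & L_1\,,\ \ L_6\,,\ \ L_1+L_2\,,\ \ L_2+L_6\,,\ \ L_3+L_5\,;\\
 E_{6(2)}: & L_3\,,\ \ L_5\,,\ \ L_1+L_2+L_5\,,\ \ L_2+L_3+L_6\,;\\
 E_{7(-5)}: & L_1+L_2+L_7\,;\\
 E_{8(-24)}: & L_4\,.
\end{array}
\]
\end{enumerate}
The maximal degeneration is of Hodge--Tate type exactly when \emph{(a)} holds.
\end{theorem}

\noindent The Hodge--Tate case is known \cite{GGR,R}. The new content is the complete list of the remaining cases, which is obtained in Section \ref{S:closed}. For period domains the list is short.

\begin{corollary}\label{C:pd}
Let $D$ be a noncompact period domain of weight $n$. The closed orbit is polarizable if and only if either
\begin{enumerate}
\item[(i)] $h^0\le h^1\le\cdots\le h^{\lfloor n/2\rfloor}$, or
\item[(ii)] $n=2m$ and $h^{m+1}>h^m\ge h^{m+2}=h^{m+3}\ge h^{m+4}=h^{m+5}\ge\cdots$.
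\end{enumerate}
\end{corollary}

\noindent Case (i) is the Hodge--Tate case of \cite{GGR}. Case (ii) supplies the converse to the theorem of \cite[\S5.4]{GGR} on degenerations that are not Hodge--Tate.

As in \cite{GGR,R,KPR}, we work over $\bR$. The bounds above apply in particular to rational $N$. Whether they are attained by a rational $N$ depends on the rational form of the group, and is governed by the rationality criterion of \cite{KP}. We make no claim about realization by algebraic varieties.

\subsection{Notation}

\begin{itemize}
\item[$\circ$] $G_\bC$ is connected and semisimple with Lie algebra $\fg$, and $G_\bR$ is the connected real form. In particular $D$ is connected.
\item[$\circ$] $o\in D$ is a base point, with Hodge decomposition $\fg=\op\fg^p$, where $\fg^p=\fg^{p,-p}$.
\item[$\circ$] $L\in\fg$ acts on $\fg^p$ by $p$. (The sign is opposite to that of \cite{GGR}.) Its centralizer is $G^0=R_\bC$. Every semisimple $L\in\fg$ with integer eigenvalues arises in this way for a suitable real form \cite[\S2.4]{GGR}.
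\item[$\circ$] $\theta$ is the Cartan involution, equal to $(-1)^p$ on $\fg^p$, and $K\subset G_\bC$ is the connected subgroup with Lie algebra $\fk=\op\fg^{2p}$.
\item[$\circ$] Simple roots are numbered as in Bourbaki, and $|\cdot|^2$ is the Killing form.
\item[$\circ$] $S_k$ is the irreducible $\fsl_2$--module of highest weight $k$.
\item[$\circ$] $[a,b]$ is the \emph{interval} $\{a,a+1,\dots,b\}$.
\end{itemize}
We do not assume that the infinitesimal period relation is bracket--generating.

\section{Reduced limits and horizontal vectors}

\subsection{Strings}

We recall some standard facts \cite{CKS,KP}, \cite[\S2.7]{GGR}. A degeneration may be replaced by an $\bR$--split one without changing $N$, $F_\infty$, or the dimensions of the $I^{p,q}$. From now on $(F,N)$ is $\bR$--split. Then $e^{zN}F\in D$ for all $\Im z>0$. After translating by $G_\bR$ we assume that
\[
  e^{\bi N}F \ = \ o\,.
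\]

Let $Y,Z\in\fg$ act on $I^{p,q}_\fg$ by $p+q$ and $\half(p-q)$ respectively. Then $Y$ is real, and it is the neutral element of a triple $\{N,Y,N^+\}\subset\fg_\bR$ with $N^+\in I^{1,1}_\fg$. The element $Z$ commutes with this triple, and $\overline Z=-Z$. The filtration $F$ is graded by $\half Y+Z$.

Let $\fs$ be the complex span of the triple. Every $\fg$--module is a direct sum of \emph{strings} $S_k(z)$, meaning copies of the $\fs$--module $S_k$ on which $Z=z$. We say that $S_k(z)$ \emph{occupies} the interval $[z-\frac k2,z+\frac k2]$ of eigenvalues of $\half Y+Z$. The multiplicity of $S_{p+q}(\half(p-q))$ in $\fg$ is $\dim I^{p,q}_{\fg,\prim}$. The degeneration is Hodge--Tate if and only if $Z=0$.

If $N\neq0$, the map $z\mapsto e^{zN}F$ extends to an $\mathrm{SL}_2(\bC)$--equivariant embedding
\begin{equation}\label{E:P1}
  \bP^1\hookrightarrow\check D\,,\qquad 0\mapsto F\,,\quad \bi\mapsto o\,,\quad \infty\mapsto F_\infty\,.
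\end{equation}
Since $\mathrm{SL}_2(\bR)$ is transitive on the real projective line, $F$ and $F_\infty$ lie in the same $G_\bR$--orbit.

\subsection{The Cayley transform}

A \emph{graded triple} is an $\fsl_2$--triple $\{E,H,E^+\}$, possibly zero, with $E\in\fg^{-1}$, $H\in\fg^0$ and $E^+\in\fg^1$. Every $E\in\fg^{-1}$ belongs to a graded triple, and $G^0$ has finitely many orbits on $\fg^{-1}$ \cite{V}. We write $\Omega\subset\fg^{-1}$ for the dense open orbit.

Put $\varrho=\exp\frac{\pi\bi}4(N+N^+)$. A computation with $2\times2$ matrices shows that $\varrho F=e^{\bi N}F=o$, and that $\Ad\varrho$ sends $N,Y,N^+$ to
\begin{equation}\label{E:cayley}
  E=\half(N+N^++\bi Y)\,,\qquad H=\bi(N-N^+)\,,\qquad E^+=\overline E\,.
\end{equation}
We call $E$ the \emph{horizontal vector} of the degeneration. The next lemma is a graded form of the Kostant--Sekiguchi correspondence, and is implicit in \cite{R}.

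\begin{lemma}\label{L:dict}
The triple \eqref{E:cayley} is graded, and $L=\half H+Z$. Every graded triple is $G^0$--conjugate to one obtained in this way.
\end{lemma}

\begin{proof}
The element $\Ad\varrho(\half Y+Z)=\half H+Z$ grades the filtration $o$, and complex conjugation changes its sign. Its $p$--eigenspace therefore lies in $F_o^p\cap\overline{F_o^{-p}}=\fg^p$. So $\half H+Z=L$, and the triple is graded.

Conversely, take a graded triple and put $Z=L-\half H$. This element commutes with the triple and has rational eigenvalues. Hence the real span $\fc$ of
\[
  \bi H\,,\quad E^+-E\,,\quad \bi(E^++E)\,,\quad \bi Z
\]
is the Lie algebra of a compact subgroup of $G_\bC$. Let $\fu=\{x:\theta\bar x=x\}$ be the compact real form, and choose $g\in G_\bC$ with $\Ad(g)\fc\subset\fu$. The elements $\bi L$ and $\Ad(g)\bi L$ of $\fu$ are conjugate under $G_\bC$, hence under $\exp\fu$. So we may take $g\in G^0$, and after conjugating we have $\fc\subset\fu$. This means that $\overline E=E^+$ and $\overline H=-H$.

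Solving \eqref{E:cayley} now gives a real triple $\{N,Y,N^+\}$. Put $F=\varrho^{-1}o$. This filtration is graded by $\half Y+Z$, so $NF^p\subset F^{p-1}$. For $\Im z>0$ we have $e^{zN}F\in\mathrm{SL}_2(\bR)\cdot o\subset D$. Thus $(F,N)$ is a degeneration. The joint eigenspaces of the complex conjugate elements $\half Y\pm Z$ split both $F$ and $W(N)$, so it is $\bR$--split, and its triple \eqref{E:cayley} is the given one.
\end{proof}

\subsection{Matsuki duality}

We use the following theorem \cite{M1,M2}; see also \cite[Chapter 8]{FHW}.
\begin{quote}
\emph{There is a bijection between the $G_\bR$--orbits and the $K$--orbits in $\check D$ that reverses closure relations. It matches $G_\bR x$ with $Kx$ whenever the stabilizer $\fp_x$ contains a Cartan subalgebra that is stable under $\theta$ and under complex conjugation.}
\end{quote}
In particular, the unique closed $G_\bR$--orbit is dual to the open $K$--orbit.

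\begin{lemma}\label{L:dual}
We have $\theta(I^{p,q}_\fg)=I^{-q,-p}_\fg$. The orbit $G_\bR F_\infty=G_\bR F$ is dual to
\[
  KF \ = \ K\exp(E)\cdot o\,.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{L:dict},
\begin{equation}\label{E:theta}
  \theta \ = \ \Ad\big(\exp(\pi\bi Z)\,w\big)\,,\qquad
  w \ = \ \exp(\tfrac{\pi\bi}2H) \ = \ \exp\tfrac\pi2(N^+-N)\,.
\end{equation}
So $\theta Y=-Y$ and $\theta Z=Z$, which gives the first assertion. The subalgebra $I^{0,0}_\fg\subset\fp_F$ is the centralizer of $Y$ and $Z$. It is reductive of maximal rank, and stable under $\theta$ and conjugation. It therefore contains a Cartan subalgebra of $\fg$ that is stable under both. Hence $G_\bR F$ is dual to $KF$.

It remains to see that $\exp(E)o\in KF$, and we may assume $N\ne0$. On the line \eqref{E:P1} the torus $\exp(\bC H)\subset K$ fixes $\varrho(0)=\bi$ and $\varrho(\infty)=-\bi$, and it is transitive on the remaining points. Both $F$ and $\exp(E)o=\varrho\,e^NF$ are among those points.
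\end{proof}

Barchini and Trapa \cite{BT} also match $G^0$--orbits in $\fg^{-1}$ with $K$--orbits, for a different purpose. They use a truncated exponential, which is not available for all gradings. Here the full exponential is the relevant map.

\section{Maximal degenerations in Mumford--Tate domains}\label{S:max}

\subsection{Proof of Theorem \ref{T:max}}

There are three steps.

\subsubsection*{Step 1: the maximal orbit}
By Lemma \ref{L:dict} there is a degeneration $(F_{\max},N_{\max})$ whose horizontal vector $E_{\max}$ lies in $\Omega$. Let $\cO_{\max}$ be the orbit of its reduced limit. Since $G^0\subset K$ fixes $o$, the dual $K$--orbit is $K\exp(\Omega)o$. Since $\Omega$ is dense in $\fg^{-1}$, every $E\in\fg^{-1}$ satisfies
\[
  K\exp(E)o \ \subset \ \overline{K\exp(\Omega)o}\,.
\]
By Lemma \ref{L:dual} and Matsuki duality, $\cO_{\max}$ lies in the closure of every polarizable orbit.

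\subsubsection*{Step 2: conditions \emph{(a)} and \emph{(b)} are both equivalent to $E\in\Omega$}
We have $E\in\Omega$ if and only if $[E,\fg^0]=\fg^{-1}$. After applying $\varrho^{-1}$, this says that
\[
  N:\bigoplus_qI^{0,q}_\fg\longrightarrow\bigoplus_qI^{-1,q}_\fg
\]
is onto. The cokernel is $\op_qI^{-1,q}_{\fg,\prim}$. So (b) is equivalent to $E\in\Omega$, and by Lemma \ref{L:dual} this implies (a).

Suppose that (a) holds. Then $F$ is $G_\bR$--conjugate to $F_{\max}$. The numbers
\[
  \dim\big(F^p_\fg\cap\overline{F^q_\fg}\big) \ = \sum_{a\ge p,\ b\ge q}\dim I^{a,b}_\fg
\]
are constant on $G_\bR$--orbits. They determine the dimensions of the $I^{p,q}_\fg$, and hence of the primitive parts. So (b) holds for $F$ because it holds for $F_{\max}$.

\subsubsection*{Step 3: conditions \emph{(c)} and \emph{(d)}}
The elements $N$ and $E$ are $G_\bC$--conjugate. So $E\in\Omega$ implies (c).

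Suppose that $N'$ lies in the closure of $\Ad(G_\bC)N$. Conjugate the neutral elements $Y$ and $Y'$ into the same closed Weyl chamber. On the irreducible module of highest weight $\lambda$, the largest $k$ with $N^k\ne0$ is $\lambda(Y)$. Hence $\lambda(Y')\le\lambda(Y)$ for all dominant $\lambda$. As $Y'$ is dominant, we get $(Y-Y',Y')\ge0$, that is,
\begin{equation}\label{E:norm}
  |Y|^2 \ \ge \ |Y'|^2+|Y-Y'|^2\,.
\end{equation}
Since $|Y|^2=\sum(p+q)^2\dim I^{p,q}_\fg$, condition (c) implies (d).

Finally, assume (d) and apply \eqref{E:norm} to the pair $N_{\max},N$. It shows that $Y$ is conjugate to $Y_{\max}$. A nilpotent orbit is determined by its neutral element \cite[Chapter 3]{CM}, so $E$ is $G_\bC$--conjugate to $E_{\max}$. The closure of $\Ad(G_\bC)E$ thus contains $\overline\Omega=\fg^{-1}$. The point $E$ is a smooth point of this closure, with tangent space $[\fg,E]$. Therefore $\fg^{-1}\subset[\fg,E]$. Comparing degrees gives $\fg^{-1}=[\fg^0,E]$, so $E\in\Omega$. \qed

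\medskip

The fact that $|H|$ is largest exactly on $\Omega$ is known, as a property of the Toledo rank \cite[Proposition 3.16]{BCGT}.

\begin{remark}
In \cite{GGR} the Mumford--Tate structure on the flag domain $D$ is sometimes allowed to vary. This changes nothing. For all such structures $\a_i(L)$ is zero on the simple roots of $R$, odd on the noncompact simple roots, and positive and even on the rest. The groups $G^0$ and $K$ do not depend on the choice. The space $\fg^{-1}$ is largest when every positive $\a_i(L)$ is $1$ or $2$. By Lemmas \ref{L:dict} and \ref{L:dual}, an orbit that is polarizable for some structure is polarizable for this one.
\end{remark}

\subsection{Computation from the roots}

Fix a Cartan subalgebra $\fh\ni L$. For a Levi subalgebra $\fl\supset\fh$, put $\fl'=[\fl,\fl]$, and let $L_\fl$ be the orthogonal projection of $L$ to $\fl'$. Call $\fl$ \emph{balanced} if
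\[
  \dim(\fl'\cap\fg^0) \ = \ \dim(\fl'\cap\fg^{-1})\,.
\]
This is a count of roots, and there are only finitely many $\fl$.

\begin{corollary}\label{C:roots}
Choose a balanced $\fl$ for which $|L_\fl|$ is as large as possible. For a maximal degeneration, $\dim I^{p,q}_\fg$ is the dimension of the subspace of $\fg$ on which $L=p$ and $2L_\fl=p+q$.
\end{corollary}

\begin{proof}
By Lemma \ref{L:dict} and Theorem \ref{T:max}(d), it suffices to show that the elements $2L_\fl$, with $\fl$ balanced, are up to $G^0$--conjugacy the neutral elements of the graded triples. This is the Bala--Carter type parameterization of \cite{V,R}; we recall the argument.

Let $\fl$ be balanced. Take a graded triple in $\fl'$ with $E$ generic in $\fl'\cap\fg^{-1}$. Then $\operatorname{ad}E$ maps $\fl'\cap\fg^0$ onto $\fl'\cap\fg^{-1}$, so it is injective there. It kills $L_\fl-\half H$, whence $H=2L_\fl$.

Conversely, take a graded triple. Let $\ft\ni Z$ be a Cartan subalgebra of its centralizer, and let $\fl$ be the centralizer of $\ft$. Then $\fl$ contains $L$ and the triple, and after conjugating by $G^0$ it contains $\fh$. The centralizer of the triple in $\fl$ is $\ft$, so $\ft$ is the center of $\fl$. Thus $L_\fl=\half H$, and $\fl'$ has no summand $S_0$. The weights $0$ and $-2$ of $H$ therefore have the same multiplicity in $\fl'$, so $\fl$ is balanced.
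\end{proof}

\section{Maximal degenerations for the classical groups}\label{S:cl}

Let $\fg$ be $\fsl(U)$, $\fso(U,Q)$ or $\fsp(U,Q)$. Write $U=\op U^j$ for the eigenspace decomposition of $L$, and put $h_j=\dim U^j$. For $\fsl(U)$ the real form is $\fsu(r,s)$. In this case we may add the same scalar to $L$ and $Z$, and we take the degrees $j$ to be integers. In the other cases $h_{-j}=h_j$, and the real forms are as follows.
\[
\begin{array}{c|cc}
  & j\in\bZ & j\in\half+\bZ\\ \hline
  \fso(U,Q) & \fso(2r,s) & \fso^*(2r)\\
  \fsp(U,Q) & \fsp(r,s) & \fsp(2r,\bR)
\end{array}
\]
We call $\fso^*(2r)$ and $\fsp(r,s)$ \emph{quaternionic}. The other two entries are the period domains.

\subsection{Families of intervals}

An interval $[-a,a]$ is \emph{centered}. A family of intervals, with repetitions allowed, is \emph{admissible} if:
\begin{itemize}
\item[$\circ$] each $j$ lies in exactly $h_j$ members;
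\item[$\circ$] for $\fso$ and $\fsp$, the family is stable under $j\mapsto-j$;
\item[$\circ$] in the quaternionic cases, each centered interval occurs an even number of times.
\end{itemize}

\begin{lemma}\label{L:adm}
A family is occupied by the strings in $U$ of some degeneration if and only if it is admissible.
\end{lemma}

\begin{proof}
The module $S_k$ has an invariant form of symmetry $(-1)^k$. For a centered string this agrees with the symmetry of $Q$, except in the quaternionic cases. As $Q$ pairs the eigenspaces $Z=z$ and $Z=-z$, the conditions are necessary.

Given an admissible family, form the direct sum of the corresponding modules $S_k(z)$. For $\fso$ and $\fsp$, pair $S_k(z)$ with $S_k(-z)$ when $z\ne0$. Give each $S_k(0)$ its own form, or pair equal copies in the quaternionic cases. The resulting graded space with form is isomorphic to $(U,Q,L)$, since such spaces are classified by the $h_j$. This produces a graded triple, and Lemma \ref{L:dict} applies.
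\end{proof}

The \emph{slices} of $h$ are the maximal intervals of the sets $\{j:h_j\ge t\}$, for $t=1,2,\dots$. Outside the quaternionic cases, the \emph{top family} is the family of slices.

In the quaternionic cases we modify the centered slices
\[
  [-c_1,c_1] \ \supset \ \cdots \ \supset \ [-c_s,c_s]\,.
\]
For integer degrees $s=h_0$ is even. For half--integer degrees and odd $s$, put $c_{s+1}=-\half$, which adds an empty interval. To obtain the top family, replace the slices numbered $2i-1$ and $2i$ by
\[
  [-c_{2i-1},c_{2i}]\quad\text{and}\quad[-c_{2i},c_{2i-1}]
\]
for every $i$, and keep the slices that are not centered. In all cases the top family is admissible.

\begin{theorem}\label{T:cl}
A degeneration is maximal if and only if its strings in $U$ occupy the top family.
\end{theorem}

For $\fsl(U)$, the rank argument below is the familiar description of the generic representation of an equioriented quiver of type $A$ \cite{AD}.

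\begin{proof}
For $E\in\fg^{-1}$, let $r(a,b)$ be the rank of $E^{b-a}:U^b\to U^a$. It is the number of strings whose interval contains $[a,b]$. These ranks determine the strings, by inclusion--exclusion. We claim that the top family maximizes every $r(a,b)$.

Always $r(a,b)\le\min_{a\le j\le b}h_j$, and this minimum is the number of slices containing $[a,b]$. That proves the claim outside the quaternionic cases.

In the quaternionic cases, the modification changes the number of intervals containing $[a,b]$ only if
\[
  -c_{2i-1}\le a<-c_{2i}\quad\text{and}\quad c_{2i}<b\le c_{2i-1}
\]
for some $i$. The number then drops from $2i-1$ to $2i-2$. Put $e=c_{2i}+1$. Then $[-e,e]\subset[a,b]$, and exactly $2i-1$ slices contain $[-e,e]$. So $h_j=2i-1$ for some $0\le j\le e$. For any $E\in\fg^{-1}$ the form $Q(E^{2j}u,v)$ on $U^j$ is skew--symmetric, and so has even rank. Hence $r(a,b)\le r(-j,j)\le2i-2$. The claim follows.

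By semicontinuity the elements of $\Omega$ also maximize every $r(a,b)$. So a maximal degeneration has the top family. Conversely, the strings in $U$ determine the strings in $\fg$, and these decide maximality by Theorem \ref{T:max}(b).
\end{proof}

\subsection{Proof of Theorem \ref{T:pd}}

Here $U=V_\bC$ and $h^p=h_{p-n/2}$. Index intervals by $p$ rather than $j$. A string with top in $I^{p,q}_\prim$ then occupies $[n-q,p]$. This interval is a slice at height $t$ exactly when
\[
  \max\{h^{n-q-1},h^{p+1}\} \ < \ t \ \le \ \min_{n-q\le s\le p}h^s\,.
\]
The number of such $t$ is the right side of \eqref{E:pd}. \qed

\section{Polarizable closed orbits}\label{S:closed}

Call an $\fs$--module \emph{even}, \emph{odd}, \emph{trivial} or \emph{special} if all its summands $S_k$ have $k$ even, $k$ odd, $k=0$, or $k\equiv2\pmod4$, respectively. The zero module has all four properties. Let $\fg(z)$ be the $z$--eigenspace of $Z$. Since $\half H+Z$ has integer eigenvalues, $\fg(z)$ is even for $z\in\bZ$ and odd otherwise.

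\subsection{The criterion}\label{S:crit}

In this language Proposition \ref{P:closed} says that $F_\infty\in\cO_{\mathrm{cl}}$ if and only if
\begin{equation}\label{E:crit}
\begin{array}{l}
  \fg(1)\text{ is special, and}\\
  \text{for $z>1$, $\fg(z)$ is trivial, and is zero unless $z\in2\bZ$.}
\end{array}
\end{equation}

\begin{proof}[Proof of Proposition \ref{P:closed}]
By Lemma \ref{L:dual}, the orbit is closed if and only if $KF$ is open, that is, $\fk+\fp_F=\fg$. Take orthogonal complements for the Killing form. The condition becomes: $\fp_F^\perp=\op_{p>0}I^{p,q}_\fg$ contains no nonzero vector with $\theta x=-x$. Such a vector lies in
\[
  \fp_F^\perp\cap\theta\fp_F^\perp \ = \bigoplus_{p>0>q}I^{p,q}_\fg\,.
\]
So the orbit is closed if and only if $\theta$ is the identity on this space.

The space is spanned by the vectors of $Y$--weight $\mu$, with $|\mu|<2z$, in the strings $S_k(z)$ with $z>0$. Here $\mu\equiv k\equiv2z\pmod 2$. The involution $\theta$ sends weight $\mu$ to weight $-\mu$. By \eqref{E:theta} it acts on a vector of weight zero by $(-1)^{z+k/2}$.

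For $z=\half$ there are no vectors to consider. For $z=1$ only $\mu=0$ occurs, and the condition is that $k/2$ is odd. For $z>1$, a string with $k>0$ contains a vector of weight $1$ or $2$ in the given range, and $\theta$ does not fix it. So we need $k=0$, and then $z$ must be even. This is \eqref{E:crit}.
\end{proof}

\subsection{Reduction to gradings of depth two}

From now on $\fg$ is simple. If $Z=0$ then \eqref{E:crit} holds. By Lemma \ref{L:dict}, a degeneration with $Z=0$ exists exactly when $2L$ is a neutral element. This is case (a) of Theorem \ref{T:closed}. It remains to treat $Z\ne0$. As $D$ is noncompact it is not the closed orbit, so we may also assume $N\ne0$.

Let $\xi\neq0$ be a sum of distinct fundamental coweights on which the highest root takes the value $1$ or $2$. Write $\fl,\fn_1,\fn_2$ for the eigenspaces of $\xi$ with eigenvalues $0,1,2$.

\begin{lemma}\label{L:depth}
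Suppose that $Z\ne0$, $N\ne0$, and \eqref{E:crit} holds. Then for some choice of simple roots and some $\xi$ as above, $\fs\subset\fl$, the module $\fl$ is even, and one of the following holds:
\begin{enumerate}
\item[(I)] $Z=\half\xi$, $\fn_1$ is odd, and $\fn_2$ is special;
\item[(II)] $Z=\xi$, $\fn_1$ is special, and $\fn_2$ is trivial.
\end{enumerate}
Conversely, let $\{E,H,E^+\}$ be a triple in $\fl$ satisfying \emph{(I)} or \emph{(II)}. Then $L=\half H+Z$ defines a Mumford--Tate domain whose closed orbit is polarized by a degeneration that is not Hodge--Tate.
\end{lemma}

\begin{proof}
The positive eigenvalues of $Z$ lie in $\{\half,1,2,4,6,\dots\}$. Let $c$ be the smallest. If $c\ge2$, then $\fs$ commutes with every $\fg(z)$ with $z\ne0$. These spaces generate $\fg$, so $\fs=0$, a contradiction. Hence $c\in\{\half,1\}$.

Choose simple roots for which $Z$ is dominant. Some simple root has value $c$ on $Z$. Suppose that another has value $c'>c$, and take such a pair as close together as possible in the Dynkin diagram. The nodes between them have value $0$, so the sum along the path is a root of value $c+c'$. But $c+c'$ is then greater than $1$ and is not an even integer, contrary to \eqref{E:crit}. So $Z=c\xi$, where $\xi$ is a sum of distinct fundamental coweights.

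The highest root is reached by adding one simple root at a time, and $3c$ is not an eigenvalue. So the highest root is at most $2$ on $\xi$. Now \eqref{E:crit} and the parities of the $\fg(z)$ give (I) or (II).

For the converse, $-1\in\mathrm{SL}_2$ acts on $\fn_1$ by a scalar, and $\fl$ acts faithfully on $\fn_1$. So $\fl$ is even, and $L$ has integer eigenvalues. The triple is graded for $L$ and satisfies \eqref{E:crit}. Apply Lemma \ref{L:dict}.
\end{proof}

We will use the following consequences of the Clebsch--Gordan rule, for nonzero modules $A$ and $B$.
\begin{enumerate}
\item[(T1)] $A\ot B$ is special if and only if one factor is trivial and the other is special.
\item[(T2)] $\bigwedge^2A$ is special if and only if $A=S_k$ with $k$ even, or $A=S_0\op S_k$ with $k\equiv2\pmod4$.
\item[(T3)] $\Sym^2A$ is special if and only if $A=S_k$ with $k$ odd.
\end{enumerate}
Indeed, for $k,l>0$ the module $S_k\ot S_l$ contains both $S_{k+l}$ and $S_{k+l-2}$, which gives (T1). The other two follow from (T1) together with $\bigwedge^2S_k=S_{2k-2}\op S_{2k-6}\op\cdots$ and $\Sym^2S_k=S_{2k}\op S_{2k-4}\op\cdots$.

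\subsection{The classical groups}

We keep the notation of Section \ref{S:cl}. In the list below $a$ denotes a nonnegative integer. Intervals may be repeated or omitted, and $a$ may vary, except where ``one pair'' is specified.

\begin{theorem}\label{T:clclosed}
Let $\fg$ be classical and simple, and $D$ noncompact. The closed orbit is polarizable if and only if there is an admissible family of one of the following kinds. For $\fsu(r,s)$ the list is read up to translation and reflection of the degrees.
\begin{enumerate}
\item[(1)] Any real form: centered intervals.
\item[(2)] $\fsu(r,s)$: intervals $[-a,a]$ and $[-a,a+1]$.
\item[(3)] $\fsu(r,s)$, $\fso(2r,s)$, $\fsp(r,s)$: intervals $[-a,a]$ with $a$ odd, $\{1\}$ and $\{-1\}$.
\item[(4)] $\fsu(r,s)$: intervals $[-a,a]$ with $a$ odd, $[-a,a+1]$ with any $a$, and $\{1\}$.
\item[(5)] $\fsp(r,s)$: centered intervals, and one pair $\pm[-a,a+1]$.
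\item[(6)] $\fso^*(2r)$: centered intervals, one pair $\pm[\half-a,\half+a]$, and, if this $a$ is odd, possibly one further pair $\pm\{\half\}$.
\end{enumerate}
This family is then the top family.
\end{theorem}

\begin{proof}
Kind (1) is the case $Z=0$. For $Z\neq0$ we run through the elements $\xi$ of Lemma \ref{L:depth}.

\emph{The case $\fsl(U)$.} Here $U$ is a sum of two or three nonzero eigenspaces $U_i$ of $\xi$, and
\[
  \fn_1=\bigoplus\Hom(U_i,U_{i+1})\,,\qquad\fn_2=\Hom(U_1,U_3)\,.
\]
Each $U_i$ is even or odd, because $\fl$ is even. With two eigenspaces, (I) says that they have opposite parities, which is kind (2). With three, (I) and (T1) say that one of $U_1,U_3$ is special, the other is trivial, and $U_2$ is odd. This is kind (4). With two eigenspaces, (II) says that one is special and the other is trivial. With three, (II) says that $U_1$ and $U_3$ are trivial and $U_2$ is special. Both of these are of kind (3).

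\emph{The cases $\fso$ and $\fsp$.} Write $A^{[2]}$ for $\bigwedge^2A$ in the orthogonal case and for $\Sym^2A$ in the symplectic case. There are three types of $\xi$.

First, $U=A\op B\op A^*$ with $\xi=1,0,-1$ and $A,B\ne0$. Then $\fn_1=A\ot B$ and $\fn_2=A^{[2]}$. In case (I), the module $A$ is given by (T2) or (T3), and $B$ has the opposite parity. Since $Z=\half$ on $A$, we get kinds (6) and (5). In case (II), $A$ cannot be special because $A^{[2]}$ is trivial. By (T1), $A$ is trivial and $B$ is special. This is kind (3).

Second, $U=A\op A^*$ with $\xi=\pm\half$. Then $\fn_1=A^{[2]}$ is even, because $\fl=\mathfrak{gl}(A)$ is even. So we are in case (II), and (T2) and (T3) give kinds (6) and (5) with no centered intervals.

Third, in type $D$ we may have $U=\bC\op A\op A^*\op\bC$ with $\xi=\frac32,\half,-\half,-\frac32$. Then $\fn_1\supset A^*$ and $\fn_2=A$. As $A\simeq A^*$ under $\fs$, neither (I) nor (II) can hold.

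Conversely, an admissible family on the list comes from a degeneration by Lemma \ref{L:adm}. The same computations show that it satisfies \eqref{E:crit}. The degeneration is then maximal, so the family is the top family by Theorem \ref{T:cl}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:pd}]
For period domains only kinds (1) and (3) occur. Kind (1) is condition (i). Kind (3) says that $h_1\ge h_0\ge h_2=h_3\ge h_4=h_5\ge\cdots$. This is (ii) when $h_1>h_0$, and falls under (i) when $h_1=h_0$.

The only noncompact case with $\fg$ not simple is $\fso_4=\fsl_2\op\fsl_2$. There $L$ has eigenvalues $\pm a,\pm b$ on $V$, with $a\ge b\ge0$ and $a\pm b$ odd. The closed orbit is polarizable exactly when $a+b=a-b=1$, that is, for the Hodge numbers $(1,2,1)$. This is also the only noncompact four--dimensional case of even weight in (i) or (ii).
\end{proof}

\subsection{The exceptional groups}

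Table \ref{t:xi} lists the possible $\xi$, up to the diagram automorphism of $E_6$. A number stands for an irreducible module of that dimension. For $B_3$, $D_5$, $D_6$ and $D_7$ the modules $8$, $16$, $32$ and $64$ are spin or half--spin modules, and $7$, $10$ and $14$ are the standard modules.

\begin{table}[!ht]
\caption{Gradings of depth at most two}\label{t:xi}
$\begin{array}{ccccc|ccccc}
\fg&\xi&\fl'&\fn_1&\fn_2&\fg&\xi&\fl'&\fn_1&\fn_2\\ \hline
G_2&L_2&A_1&\Sym^3\bC^2&1& E_7&L_7&E_6&27&0\\
F_4&L_1&C_3&\bigwedge^3_0\bC^6&1& E_7&L_1&D_6&32&1\\
F_4&L_4&B_3&8&7& E_7&L_2&A_6&\bigwedge^3\bC^7&7\\
E_6&L_1&D_5&16&0& E_7&L_6&D_5A_1&16\ot2&10\\
E_6&L_2&A_5&\bigwedge^3\bC^6&1& E_8&L_8&E_7&56&1\\
E_6&L_3&A_1A_4&2\ot10&5& E_8&L_1&D_7&64&14\\
E_6&L_1+L_6&D_4&8\op8&8&&&&&
\end{array}$
\end{table}

We record how spin modules restrict. Suppose that the standard module of an orthogonal algebra restricts to $\op_iS_{2a_i}$. Then each spin or half--spin module restricts to a multiple of $\bigotimes_iT_{a_i}$, where $T_a$ has the weights $\pm1\pm2\pm\cdots\pm a$. The module $T_a$ has the parity of $a(a+1)/2$, and
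\begin{equation}\label{E:T}
  T_0=S_0\,,\quad T_1=S_1\,,\quad T_2=S_3\,,\quad T_3=S_6\op S_0\,,\quad T_4=S_{10}\op S_4\,.
\end{equation}
Also $T_5$ is odd. So none of $T_0,\dots,T_5$ is special. We describe $\fs$ inside a classical algebra by its Jordan type on the standard module. When $\fl$ is even, all parts of this partition have the same parity.

We now prove that Lemma \ref{L:depth} leads to the list in Theorem \ref{T:closed}(c).

\subsubsection*{Step 1: case \emph{(I)}}
Suppose first that $\fn_2=0$. The module $27$ has odd dimension, so it is not odd. For $(E_6,L_1)$ the partition of $10$ has odd parts $2a_i+1$, since even parts occur in pairs. We need $\sum a_i(a_i+1)/2$ to be odd. The solutions are
\[
  [3,1^7]\,,\qquad[3^3,1]\,,\qquad[5,1^5]\,,\qquad[7,3]\,.
\]

If $\fn_2\ne0$, its dimension must be a sum of integers congruent to $3$ modulo $4$. This excludes $1$, $5$ and $8$. In dimension $7$ we have $\fn_2=S_6$, and then $\fn_1$ is $T_3$ or $\bigwedge^3S_6$. Both are even. In dimension $14$ the partition is $[11,3]$ or $[7,7]$, and $T_5\ot T_1$ and $T_3\ot T_3$ are even. In dimension $10$ the partition is $[7,3]$, and $T_3\ot T_1$ is odd. So $\fn_1=16\ot2$ is odd exactly when $\fs$ projects trivially to $A_1$. This gives one solution, for $(E_7,L_6)$.

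\subsubsection*{Step 2: case \emph{(II)}, apart from the modules $27$ and $56$}
If $\dim\fn_2>1$, then $\fs$ lies in the kernel of $\fl'$ on $\fn_2$. This kernel is zero, except for the factor $A_1$ in $(E_6,L_3)$ and $(E_7,L_6)$. For that factor $\fn_1$ is odd. So $\dim\fn_2\le1$, and we must decide when $\fn_1$ is special.

For $G_2$ the module $\fn_1=S_3$ is odd.

For $\fl'=A_5$ or $C_3$, the module $A=\bC^6$ must be even. For $C_3$ it is symplectic, so it is trivial or $2S_2$. Then $\bigwedge^3A=\fn_1\op A$ shows that $\fn_1\supset S_0$. For $A_5$, a three--dimensional submodule of $A$ gives $S_0\subset\bigwedge^3A$. The only remaining possibility is $A=S_4\op S_0$. In that case $\bigwedge^3A=2(S_6\op S_2)$ is special. This gives one solution, for $(E_6,L_2)$.

For $\fl'=D_5$ or $D_6$ and a partition with odd parts, $\fn_1$ is not special, by (T1) and \eqref{E:T}. If the parts are even, then $\fl'=D_6$ and $\bC^{12}=A\op A^*$ with $A$ odd. The half--spin modules are the even and odd parts of $\bigwedge^\bullet A$. They contain $S_0$ and $A$ respectively, so they are not special.

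\subsubsection*{Step 3: case \emph{(II)} for the modules $27$ and $56$}
Suppose that the module is $\op_{i=1}^sS_{2a_i}$ with all $a_i$ odd, and put $x=\half H$. In the simply connected group $E_6$ or $E_7$, the element $\exp(\pi\bi x)$ has square one. Its trace on the module is $-s$.

The involutions of $E_6$ have centralizers of semisimple type $A_1A_5$ or $D_5$, and traces $15-12=3$ or $11-16=-5$ on $27$. The noncentral involutions of $E_7$ have centralizer $A_1D_6$, and traces $\pm(32-24)$ on $56$. Hence $s=5$ for $27$ and $s=8$ for $56$. In the latter case the summands come in equal pairs, because $56$ is symplectic.

Every invariant quartic on $E_6$ or $E_7$ is a multiple of the square of the Killing form. Evaluating on a coroot gives
\[
  (\tr x^2)^2=12\tr x^4\ \text{ on }27\,,\qquad(\tr x^2)^2=24\tr x^4\ \text{ on }56\,.
\]
Let $t_2$ and $t_4$ be the traces of $x^2$ and $x^4$ on $27$, or half of those traces on $56$. In both cases $t_2^2=12t_4$. The possibilities are listed below, with one member of each pair shown for $56$.
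\[
\begin{array}{crr|crr}
(a_i)\text{ for }27&t_2&t_4&(a_i)\text{ for }56&t_2&t_4\\ \hline
(7,1,1,1,1)&288&9360&(9,1,1,1)&576&30672\\
(5,3,1,1,1)&144&2160&(7,3,1,1)&312&9552\\
(3,3,3,1,1)&88&592&(5,5,1,1)&224&3920\\
&&&(5,3,3,1)&168&2352\\
&&&(3,3,3,3)&112&784
\end{array}
\]
Only $(5,3,3,1)$ satisfies $t_2^2=12t_4$. It does occur. For $\fsl_8\subset E_7$ the module $56$ is the sum of $\bigwedge^2\bC^8$ and its dual, and
\[
  \textstyle\bigwedge^2(S_6\op S_0) \ = \ S_{10}\op2S_6\op S_2\,.
\]

To identify $x$, take it dominant for $E_7$. Its labels $\a_i(x)$ are integers, since $\fl$ is even. Its largest eigenvalues on $56$ are $5,5,4,4,3$. The five highest weights of $56$ form a chain, obtained from $\omega_7$ by subtracting $\a_7,\a_6,\a_5,\a_4$ in turn, and all other weights lie below this chain. So $\a_6(x)=\a_4(x)=1$. These two labels already contribute $2+3=5$ to $\omega_7(x)=5$. Hence all other labels vanish. This gives one solution, for $(E_8,L_8)$.

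\subsubsection*{Step 4: the grading elements}
We have found seven solutions. For each one we compute $L=\half H+Z$, with $H$ dominant for $\fl$. On the simple roots of $\fl$, the labels of $L$ are half of the weighted Dynkin diagram of $\fs$ in $\fl$. The remaining simple root is the lowest weight of $\fn_1$. Its label is $c-\half k$, where $Z=c\xi$ and $k$ is the largest eigenvalue of $H$ on $\fn_1$.

Table \ref{t:L} gives these labels, and the simple reflections that make $L$ dominant. They are applied from left to right. The reflection $i$ adds the $i$th label to each adjacent label, and then changes the sign of the $i$th label.

\begin{table}[!ht]
\caption{The seven exceptional solutions}\label{t:L}
\footnotesize
$\begin{array}{ccclll}
\fg&Z&\fs&(\a_i(L))&\text{reflections}&\text{dominant }L\\ \hline
E_6&\half L_1&[3,1^7]&(0,0,0,0,0,1)&\text{none}&L_6\\
E_6&\half L_1&[3^3,1]&(-1,0,0,1,0,0)&13&L_3\\
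E_6&\half L_1&[5,1^5]&(-1,0,0,0,1,1)&1342&L_2+L_6\\
E_6&\half L_1&[7,3]&(-3,1,1,0,1,1)&13425&L_1+L_2+L_5\\
E_6&L_2&[5,1]&(1,-2,1,0,1,1)&2435&L_3+L_5\\
E_7&\half L_6&[7,3]&(1,1,1,0,1,-3,0)&675642354231&L_1+L_2+L_7\\
E_8&L_8&A_6&(0,0,0,1,0,1,0,-4)&8765423143564254&L_4
\end{array}$
\end{table}

The diagram automorphism of $E_6$ adds four more elements, giving the eleven in Theorem \ref{T:closed}(c). The real forms are read off from the parity of $L$ on the roots. By Lemma \ref{L:depth}, the closed orbit is polarizable in each of these cases, and in no other exceptional case with $Z\ne0$. Together with Theorem \ref{T:clclosed}, this proves Theorem \ref{T:closed}. \qed

\begin{thebibliography}{BCGT}

\bibitem[AD]{AD} S.~Abeasis and A.~Del Fra, \emph{Degenerations for the representations of an equioriented quiver of type $A_m$}, Boll. Un. Mat. Ital. Suppl. (1980), no.~2, 157--171.

\bibitem[BT]{BT} L.~Barchini and P.~E.~Trapa, \emph{Relating real and $p$-adic Kazhdan--Lusztig polynomials}, arXiv:2402.17956.

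\bibitem[BCGT]{BCGT} O.~Biquard, B.~Collier, O.~Garc\'ia-Prada and D.~Toledo, \emph{Arakelov--Milnor inequalities and maximal variations of Hodge structure}, Compos. Math. \textbf{159} (2023); arXiv:2101.02759.

\bibitem[CKS]{CKS} E.~Cattani, A.~Kaplan and W.~Schmid, \emph{Degeneration of Hodge structures}, Ann. of Math. \textbf{123} (1986), 457--535.

\bibitem[CM]{CM} D.~Collingwood and W.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[FHW]{FHW} G.~Fels, A.~Huckleberry and J.~A.~Wolf, \emph{Cycle spaces of flag domains}, Progr. Math. 245, Birkh\"auser, 2006.

\bibitem[GGR]{GGR} M.~Green, P.~Griffiths and C.~Robles, \emph{Extremal degenerations of polarized Hodge structures}, arXiv:1403.0646.

\bibitem[KP]{KP} M.~Kerr and G.~Pearlstein, \emph{Naive boundary strata and nilpotent orbits}, Ann. Inst. Fourier \textbf{64} (2014), 2659--2714.

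\bibitem[KPR]{KPR} M.~Kerr, G.~Pearlstein and C.~Robles, \emph{Polarized relations on horizontal $\mathrm{SL}(2)$'s}, Doc. Math. \textbf{24} (2019); arXiv:1705.03117.

\bibitem[KR]{KR} M.~Kerr and C.~Robles, \emph{Variations of Hodge structure and orbits in flag varieties}, Adv. Math. \textbf{315} (2017); arXiv:1407.4507.

\bibitem[M1]{M1} T.~Matsuki, \emph{Orbits on affine symmetric spaces under the action of parabolic subgroups}, Hiroshima Math. J. \textbf{12} (1982), 307--320.

\bibitem[M2]{M2} T.~Matsuki, \emph{Closure relations for orbits on affine symmetric spaces under the action of parabolic subgroups. Intersections of associated orbits}, Hiroshima Math. J. \textbf{18} (1988), 59--67.

\bibitem[R]{R} C.~Robles, \emph{Classification of horizontal $\mathrm{SL}(2)$s}, Compos. Math. \textbf{152} (2016); arXiv:1405.3163.

\bibitem[V]{V} \`E.~B.~Vinberg, \emph{On the classification of the nilpotent elements of graded Lie algebras}, Dokl. Akad. Nauk SSSR \textbf{225} (1975), 745--748.

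\end{thebibliography}

\end{document}
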